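\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}
\title[Uniform-in-time homogenization of viscous HJ equations]
{A uniform-in-time $O(\ep)$ estimate in periodic homogenization of nonconvex viscous Hamilton--Jacobi equations}
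\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solutions of $u^\ep_t+H(\frac x\ep,Du^\ep)=\ep\Delta u^\ep$ are known to converge to their homogenized limit at the optimal rate $O(\sqrt\ep)$ on bounded time intervals. We construct a translation-invariant monotone equation, built from effective coefficients up to third order, whose solution stays within $C\ep$ of $u^\ep$ for all times. The estimate holds in every dimension, for all Lipschitz data, and for Hamiltonians of class $C^{2,\alpha}$ in the gradient, without any convexity. We also obtain the sharp constant in the $O(\sqrt\ep)$ bound. The order $\ep$ is optimal. In dimensions $n\ge2$, the third-order coefficient cannot be omitted even for smooth $H$, and $C^{2,\alpha}$ cannot be replaced by $C^{1,\alpha}$ for any $\alpha<1$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Settings}
We consider the Cauchy problem
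\begin{equation}\label{Cep}
u^\ep_t+H\Big(\frac x\ep,Du^\ep\Big)=\ep\Delta u^\ep\quad\text{in }\R^n\times(0,\infty),\qquad u^\ep(\cdot,0)=g,
\end{equation}
under the following hypotheses.
\begin{itemize}
\item[(A1)] $H=H(y,p)$ is locally Lipschitz, and $\Z^n$-periodic in $y$.
\item[(A2)] $\essinf_y\{|H(y,p)|^2+(n+1)D_yH(y,p)\cdot p\}\to\infty$ as $|p|\to\infty$.
\item[(A3)] $g$ is Lipschitz with constant $L$.
\item[(A4)] $D_pH$ and $D_p^2H$ exist and are locally H\"older continuous in $(y,p)$.
\end{itemize}
A solution of a Cauchy problem always means the viscosity solution that differs from its initial datum by a bounded function on each bounded time interval.

Write $\T^n=\R^n/\Z^n$. The cell problem
\begin{equation}\label{cell}
H(y,p+Dv)=\ol H(p)+\Delta v\quad\text{in }\T^n,\qquad v(0,p)=0,
\end{equation}
determines the effective Hamiltonian $\ol H$ and the corrector $v=v(y,p)$. As $\ep\to0$, $u^\ep$ converges \cite{LPV,Ev1} to the solution of
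\begin{equation}\label{C0}
u_t+\ol H(Du)=0,\qquad u(\cdot,0)=g.
\end{equation}
Qian, Sprekeler, Tran and Yu \cite{QSTY} proved, under (A1)--(A3) with $g$ bounded, that
\begin{equation}\label{old}
\|u^\ep-u\|_{L^\infty(\R^n\times[0,T])}\le C(1+T)\sqrt\ep,
\end{equation}
and that the exponent $\frac12$ is optimal. Our aim is to determine $u^\ep$, and hence the error in \eqref{old}, up to $O(\ep)$ and uniformly in $T$. This requires two more effective coefficients.

\begin{defn}[Effective coefficients]
For $p,\xi\in\R^n$ let
\[
b(y,p)=D_pH(y,p+Dv(y,p)),\qquad \cL=\Delta-b\cdot D.
\]
Put $\chi_{-1}=0$ and $\chi_0=1$. For $k=1,2,3$, let $\lambda_k(p;\xi)\in\R$ and $\chi_k(\cdot,p;\xi)$ be the unique pair with $\chi_k(0,p;\xi)=0$ and
\begin{equation}\label{hier}
\cL\chi_k+2\xi\cdot D\chi_{k-1}-(b\cdot\xi)\chi_{k-1}+|\xi|^2\chi_{k-2}
=\sum_{l=1}^k\lambda_l\chi_{k-l}\quad\text{in }\T^n.
\end{equation}
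Both are homogeneous polynomials of degree $k$ in $\xi$. We write $\lambda_2=\ol A(p)\xi\cdot\xi$ with $\ol A$ symmetric, and $\lambda_3=\ol B(p;\xi)$.
\end{defn}

We check in Section \ref{sec2} that $\ol A>0$ and that $\ol A,\ol B$ are $C^1$. A third-order differential operator would destroy the comparison principle, so we represent $\ol B$ by finitely many jumps.

\begin{defn}[Effective model]
An \emph{effective model} consists of a finite set of vectors $h\in\R^n$, bounded Lipschitz weights $c_h(p)\ge0$, and a bounded, Lipschitz, symmetric, uniformly positive matrix $A(p)$ such that, for $|p|\le L$,
\begin{align}
A(p)+\tfrac12\sum\nolimits_h c_h(p)\,h\otimes h&=\ol A(p),\label{m2}\\
B(p;\xi):=\tfrac16\sum\nolimits_h c_h(p)(h\cdot\xi)^3&=\ol B(p;\xi).\label{m3}
\end{align}
Its solution $w^\ep$ is defined by $w^\ep(\cdot,0)=g$ and
\begin{equation}\label{model}
w^\ep_t+\ol H(Dw^\ep)=\ep A(Dw^\ep):D^2w^\ep
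+\sum_h c_h(Dw^\ep)\,\frac{w^\ep(\cdot+\ep h)-w^\ep-\ep h\cdot Dw^\ep}{\ep}.
\end{equation}
\end{defn}

Effective models always exist. Cubes of linear forms span the cubic forms, so $\ol B=\frac16\sum_l\gamma_l(p)(h_l\cdot\xi)^3$ with fixed vectors $h_l$ and $\gamma_l\in C^1$. Give the jumps $\pm Rh_l$ the weights $R^{-3}\max\{\pm\gamma_l,0\}$ and define $A$ by \eqref{m2}. Then $A=\ol A-O(R^{-1})>0$ on $\ol B_L$ for $R$ large. Extend the coefficients to $\R^n$ by projecting $p$ onto $\ol B_L$. If $\ol B=0$, no jumps are needed.

\subsection{Main results}

\begin{thm}\label{main}
Assume {\rm(A1)--(A4)} and fix any effective model. There is a constant $C$, depending only on $H$, $n$, $L$ and the model, such that
\[
\|u^\ep-w^\ep\|_{L^\infty(\R^n\times[0,\infty))}\le C\ep\qquad\text{for all }\ep>0.
\]
\end{thm}

In particular, two Hamiltonians with the same $\ol H,\ol A,\ol B$ have solutions that remain $O(\ep)$-close forever. The order $\ep$ is optimal. Indeed, for $g(x)=p\cdot x$ we have $w^\ep=p\cdot x-t\ol H(p)$. By scaling, the norm above then equals $c\ep$, and $c>0$ unless $H(\cdot,p)$ is constant.

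The bound \eqref{old} improved the rate $O(\ep^{1/3})$ of \cite{CCM}. The sharper results known to us rely on convexity. Liu, Tran and Yu \cite{LTY} obtained the rate $O(\ep|\log\ep|)$ for $H=\frac12|p|^2+V(y)$. Calderon, Chen, Chen, Park and Qi \cite{CCCPQ} found the sharp rates for $H=\frac1m|p|^m+V(y)$, and they describe an extension of \cite{LTY} by Qin to Hamiltonians with $D_p^2H>0$. See \cite{CD} for vanishing viscosity. Kim and Lee \cite{KL} justified expansions of every order for convex $H$ and smooth convex data chosen so that $u$ stays smooth. Higher-order cell problems are classical for linear equations \cite{BLP}, and an effective diffusion is used in \cite{Da} for perturbations of periodic stationary solutions of conservation laws. Replacing higher derivatives by a nonlocal term is an idea used by Rosenau \cite{Ro} for the Chapman--Enskog expansion. In Theorem \ref{main}, nothing is assumed about the shape of $H$ or the singularities of $u$.

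The same proof applies to the local equation
\begin{equation}\label{local}
\ol u^\ep_t+\ol H(D\ol u^\ep)=\ep\,\ol A(D\ol u^\ep):D^2\ol u^\ep,\qquad \ol u^\ep(\cdot,0)=g.
\end{equation}
Set $\mathcal E(\ep,t)=\ep^{3/4}(t+\ep)^{1/4}\log^4(2+t/\ep)$.

\begin{thm}\label{second}
Assume {\rm(A1)--(A4)}. There is $C=C(H,n,L)$ such that
\[
\|u^\ep(\cdot,t)-\ol u^\ep(\cdot,t)\|_{L^\infty}\le C\mathcal E(\ep,t)\qquad\text{for all }\ep>0,\ t\ge0.
\]
\end{thm}

This gives the sharp constant in \eqref{old}. For a compact convex set $\mathcal C\subset\ol B_L$ with support function $h_{\mathcal C}$, let $\kappa(\mathcal C)=\Xi(0,1)$, where $\Xi_t=\ol A(D\Xi):D^2\Xi$ and $\Xi(\cdot,0)=h_{\mathcal C}$.

\begin{cor}\label{sharp}
Assume {\rm(A1)--(A4)} and $Dg\in\mathcal C$ a.e. Then
\[
\|u^\ep(\cdot,t)-u(\cdot,t)\|_{L^\infty}\le\kappa(\mathcal C)\sqrt{\ep t}+C\mathcal E(\ep,t).
\]
If $\ol H$ is affine on $\mathcal C$ and $g=h_{\mathcal C}$, the left side is at least $\kappa(\mathcal C)\sqrt{\ep t}-C\mathcal E(\ep,t)$.
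\end{cor}

For example, $\kappa([0,1])=1/\sqrt\pi$ when $n=1$ and $\ol A=1$; compare \cite[Theorem 1.2]{QSTY}.

One may ask whether \eqref{local} is already accurate to order $\ep$, and whether (A4), which is not needed for \eqref{old}, can be dropped. Both answers are negative.

\begin{thm}\label{lower}
Let $n\ge2$ and let $\|\cdot\|$ be the norm of $L^\infty(\R^n\times[0,1])$. Each of the following holds for some $H$ and some bounded $g$ satisfying {\rm(A1)--(A3)}.
\begin{itemize}
\item[(i)] Given $\gamma>\frac34$: {\rm(A4)} holds and $\limsup_{\ep\to0}\ep^{-\gamma}\|u^\ep-\ol u^\ep\|=\infty$.
\item[(ii)] $H\in C^\infty$ and $\limsup_{\ep\to0}\ep^{-1}|\log\ep|^{-k}\|u^\ep-\ol u^\ep\|=\infty$ for every $k$.
\item[(iii)] Given $\alpha\in(0,1)$: $H=H(p)\in C^{1,\alpha}_{\rm loc}$, so that $\ol A=I$ and $\ol B=0$, and $\limsup_{\ep\to0}\ep^{-1}\|u^\ep-w^\ep\|=\infty$ for some effective model.
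\end{itemize}
\end{thm}

We do not determine the best exponent in Theorem \ref{second} when $n=1$, or within the class of $C^\infty$ Hamiltonians.

\subsection*{Organization of the paper}
Section \ref{sec2} collects facts on the cell problems and reduces Theorems \ref{main} and \ref{second} to one estimate. That estimate is proved in Section \ref{sec3}. Section \ref{sec4} proves Corollary \ref{sharp} and Theorem \ref{lower}.

\section{Preliminaries and reductions}\label{sec2}

Repeated indices are summed. By (A4), Schauder theory and the implicit function theorem, the maps $p\mapsto v(\cdot,p)\in C^{2,\alpha}(\T^n)$ and $p\mapsto b(\cdot,p)\in C^{\alpha}(\T^n)$ are $C^1$ on compact sets, for small $\alpha>0$.

Let $\cL^*=\Delta+\dv(b\,\cdot)$, and let $m=m(y,p)>0$ solve $\cL^*m=0$ with $\int_{\T^n}m=1$. The equation $\cL\varphi=f$ is solvable exactly when $\int fm=0$, and $\cL^*\varphi=f$ exactly when $\int f=0$. This justifies \eqref{hier}. Differentiating \eqref{cell} gives
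\[
\ol b:=D\ol H=\int bm,\qquad \chi_1=\xi\cdot D_pv,\qquad
\lambda_1=-\ol b\cdot\xi,\qquad \cL\chi_1=(b-\ol b)\cdot\xi.
\]
Since $\int m\,\cL(\chi_1^2)=0$,
\begin{equation}\label{Apos}
\lambda_2=\int\big(|\xi|^2+2\xi\cdot D\chi_1-\chi_1\cL\chi_1\big)m
=\int|\xi+D\chi_1|^2m\ge|\xi|^2\min m.
\end{equation}

Define adjoint correctors $m^i$ and fluxes $j,j^i$ by
\begin{gather*}
\cL^*m^i=(\ol b_i-b_i)m-2m_{y_i},\qquad \textstyle\int m^i=0,\\
j=Dm+bm,\qquad j^i=Dm^i+bm^i+me_i.
\end{gather*}
Let $\hat A(p)$ be the matrix with columns $\int j^i$. Then
\begin{equation}\label{flux}
\dv j=0,\qquad \dv j^i+j\cdot e_i=\ol b_im,\qquad \int j=\ol b,\qquad
\hat A\xi\cdot\xi=\ol A\xi\cdot\xi.
\end{equation}
For the last identity, write $\hat A\xi\cdot\xi=|\xi|^2+\int\xi_im^i\cL\chi_1$, move $\cL$ onto $m^i$, and use \eqref{Apos}. As solutions of linear problems, $\chi_k\in C^{2,\alpha}$ and $m,m^i\in C^{1,\alpha}$ are $C^1$ functions of $p$. Hence $\ol H\in C^2$ and $\ol A,\hat A,\ol B\in C^1$.

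Equation \eqref{model} has no explicit dependence on $x$, and $c_h\ge0$. Comparison, existence and stability therefore follow from the standard arguments \cite{CIL,GGIS,BI}. In particular $|Dw^\ep|\le L$.

\begin{prop}\label{key}
Assume {\rm(A1)--(A4)}. Let $A,c_h$ satisfy all the requirements of an effective model, except possibly \eqref{m3}. Put $\iota=0$ if \eqref{m3} holds and $\iota=1$ otherwise. There are $r_0$ and $C$, depending only on $H,n,L$ and the model, such that
\[
\|u^1(\cdot,t)-w^1(\cdot,t)\|_{L^\infty}\le Cr^2(\log r)^4+C\iota\,t\,r^{-6}(\log r)^2
\qquad(r\ge r_0,\ t\ge0).
\]
\end{prop}

The rescaling $\ep^{-1}u^\ep(\ep x,\ep t)$ reduces all our equations to $\ep=1$ and preserves $L$. So $r=r_0$ gives Theorem \ref{main}. The choice $A=\ol A$, $c_h=0$, $r=r_0(1+t)^{1/8}$ gives Theorem \ref{second}.

We make three reductions in Proposition \ref{key}. First, every $L$-Lipschitz function is a locally uniform limit of periodic $L$-Lipschitz functions. By stability we may therefore work on a torus $\Omega=\R^n/N\Z^n$ with an integer $N\ge100r$, as long as no constant depends on $N$.

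Second, mollifying $g$ at unit scale changes both solutions by at most $C$, so we may assume $|D^2g|\le C$. Comparison then bounds $u^1_t$ and $w^1_t$. The Bernstein estimate under (A1)--(A2) gives $|Du^1|\le C$ for all times \cite[Section 3.2]{QSTY}. Thus $u^1$ is a classical solution.

Third, the hypotheses are invariant under replacing $(H,g,A,c_h)$ by $(-H(y,-p),-g,A(-p),c_h(-p))$. It is therefore enough to bound $u^1-w^1$ from above.

\section{Proof of Theorems \ref{main} and \ref{second}}\label{sec3}

We prove Proposition \ref{key}, writing $u,w$ for $u^1,w^1$. Set
\[
\Lambda=(\log r)^2,\qquad K=r^2\Lambda^2,\qquad \beta=\Lambda^3.
\]
The parameter $r$ is large, and the constants $c,C>0$ do not depend on $r,t,N$. We denote by $\av f_R(x)$ the average of a function or measure $f$ over $B_R(x)$.

Part 1 turns $w$ into an approximate supersolution. Inf-convolution yields a gain that is quadratic in the Hessian, a pointwise counterpart of Evans's adjoint estimate \cite{Ev2}. This gain cannot absorb the errors that are linear in higher derivatives. In Part 2 we therefore replace the maximum in the comparison argument by a principal eigenvalue, which lets us sum these errors by parts. There we use Steklov averaging, as in \cite{ZP}, and standard identities for the Fisher information, for which see \cite{GST}.

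\subsection{Part 1: An approximate supersolution}\mbox{}

\step{Step 0: The kernel.}
Let $Y=[-\frac12,\frac12]^n$. Fix a smooth $\zeta\ge0$ with $\{\zeta>0\}=B_2$ and $\int\zeta^{100}=1$, and put
\[
\eta=\mathbf 1_Y*\mathbf 1_Y*\big(r^{-n}\zeta^{100}(\cdot/r)\big).
\]
Then $\eta$ is supported in $B_{3r}$, $\eta\ge cr^{-n}$ on $B_{3r/2}$, and $|D^k\eta|\le C_kr^{-n-k}$. Moreover,
\begin{equation}\label{ker1}
\sup_{x+Y}|D^k\eta|\le r^{-1/2}\eta(x)+Cr^{-n-10}\qquad(1\le k\le3).
\end{equation}
Indeed, with $s=\zeta(x/r)$, the left side is at most $Cr^{-n-1}(s+r^{-1})^{97}$. This suffices if $s\le r^{-1/7}$. Otherwise $\eta(x)\ge cr^{-n}s^{100}$, and the left side is at most $Cr^{-4/7}\eta(x)$.

Let $\nabla_if=f(\cdot+e_i)-f$. Since $\partial_i\mathbf 1_Y$ is $\nabla_i$ of a probability measure,
\begin{equation}\label{ker2}
\partial_i\eta=\nabla_i\eta^i,\qquad \partial_i\partial_l\eta=\nabla_i\nabla_l\eta^{il},
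\end{equation}
where $\eta^i,\eta^{il}$ are supported in $B_{3r}$ and have $k$-th derivatives bounded by $C_kr^{-n-k}$.

\step{Step 1: The gain from inf-convolution.}
Define
\[
w_K(x,t)=\min_{x'\in\R^n}\Big\{w(x',t)+\frac{|x-x'|^2}{2K}\Big\},\qquad
U(x,t)=\max_{h\in\Z^n}\Big\{u(x+h,t)-\frac{|h|^2}{2K}\Big\}.
\]
They have the Lipschitz bounds of $w$ and $u$, and differ from them by at most $CK$. As a maximum of finitely many classical solutions, $U$ satisfies $U_t+H(x,DU)\le\Delta U$ in distributions.

We have $D^2w_K\le I/K$. Write $D^2w_K=X\,dx+D^2_sw_K$, with singular part $D_s^2w_K\le0$. Split $\nu=|D^2w_K|$ as $\nu_1\,dx+\nu_2$, where $\nu_1=|X|\mathbf 1_{\{|X|\le1/K\}}$. For a.e.\ $t$, define the measure $\mu=\mu_0\,dx+|D_s^2w_K|$ by
\[
\mu_0=\partial_tw_K+\ol H(p)-A(p):X-\sum_hc_h(p)\big(w_K(\cdot+h)-w_K-h\cdot p\big),\qquad p=Dw_K.
\]
We claim that
\begin{equation}\label{gain}
\mu\ge c\,(K\nu_1^2\,dx+\nu_2),\qquad \mu(B_1(x))\le C\ \text{ for all }x.
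\end{equation}
The second bound follows from the Lipschitz and semiconcavity bounds.

For the first, recall that a function convex in $x$ and monotone in $t$ has a parabolic second-order Taylor expansion at almost every point \cite[Appendix 2]{Kr}. This applies to $|x|^2/(2K)-w_K-Ct$. At such a point $(x,t)$ the minimizer is $x'=x-Kp$. For a symmetric matrix $S$,
\[
w(x'+\xi,t')\ge w_K(x+\xi+S\xi,t')-\frac{|Kp+S\xi|^2}{2K},
\]
with equality at $(\xi,t')=(0,t)$. Hence $(\partial_tw_K,\,p,\,(I+S)X(I+S)-S^2/K)$ is a parabolic subjet of $w$ at $(x',t)$. For $S=KX/(1+K|X|)$, its matrix is at least $X+KX^2/(1+K|X|)$. Also $w(x'+h)-w(x')\ge w_K(x+h)-w_K(x)$. The supersolution inequality for $w$ now gives $\mu_0\ge cK|X|^2/(1+K|X|)$, which proves \eqref{gain}.

We put $q=\min\{1,K\av\mu_{10r}\}$. By \eqref{gain}, $\av\mu_{10r}\le Cq$.

\step{Step 2: Regularity near almost maximal points.}
Set
\[
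W=\eta*w_K,\qquad P=DW,\qquad V=W+v(x,P)+\sum_{k=2}^3\chi_k(x,P;D)W,\qquad z=U-V.
\]
Here and below, a symbol evaluated at $\xi=D$ differentiates $W$ only. We have $|P|\le L$, $|z-(u-w)|\le CK$, and $|Dz|+|z_t|\le C$. At a fixed time, let $G$ be the closed $10r$-neighborhood of $\{z\ge\max z-\Lambda^{-2}\}$. We show that
\begin{equation}\label{osc}
\osc_{B_R(x)}Dw_K\le CR/K\qquad(x\in G,\ R\ge r).
\end{equation}

It suffices to treat a point with $z(x)\ge\max z-\Lambda^{-2}$. Denote the left side by $\omega(R)$, and let $\delta_hf=f(\cdot+h)+f(\cdot-h)-2f$. For $h\in\Z^n$ we have $\delta_hU\ge-|h|^2/K$ and $\delta_hz(x)\le2r^2/K$. By periodicity of the correctors, $|\delta_h(V-W)(x)|\le C\omega(|h|+3r)$. Thus
\begin{equation}\label{sd}
-\delta_hW(x)\le(2r^2+|h|^2)/K+C\omega(|h|+3r).
\end{equation}
Let $R'=\lceil4nR\rceil$ and $f=|\cdot|^2/(2K)-w_K$, which is convex. Subtracting a supporting plane at $x'\in B_r(x)$ gives a nonnegative convex function. It is at most $\sum_i\delta_{R'e_i}f(x')$ on the convex hull of the points $x'\pm R'e_i$, and this hull contains $B_{4R}(x')$. Hence
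\[
\sum_i\delta_{R'e_i}f(x')\ge cR\osc_{B_R(x)}Df.
\]
Averaging against $\eta$, and using $\delta_hf\ge0$ everywhere, we get $-\sum_i\delta_{R'e_i}W(x)\ge cR\omega(R)-CR^2/K$. By \eqref{sd}, the finite number $S=\sup_{R\ge r}\omega(R)/R$ satisfies $S\le C/K+CS/r$. This proves \eqref{osc}.

Fix $x\in G$. Semiconcavity gives $\nu\le C(2n/K-\Delta w_K)$. Testing with a cutoff and using \eqref{osc}, we get $\av\nu_{10r}(x)\le C/K$. Together with \eqref{gain}, this gives
\begin{equation}\label{nu}
\av{K\nu_1^2+\nu_2}_{10r}(x)\le\frac{Cq(x)}K,\qquad \av\nu_{10r}(x)\le\frac{C\sqrt{q(x)}}K.
\end{equation}
In particular,
\begin{equation}\label{DkW}
|D^kW|\le C_k\sqrt{q(x)}/K\quad\text{on }B_{7r}(x),\qquad k\ge2.
\end{equation}
By \eqref{osc} and \eqref{DkW}, $P$ is Lipschitz with constant $C/K$ on $G+B_{6r}$.

Next let $p=P(x_1)$ with $x_1\in B_{2r}(x)$. Let $I$ denote restriction to $B_{10r}(x)$ followed by convolution with $|\cdot|^{1-n}$. Almost everywhere on this ball, $|Dw_K-p|\le C\min\{I\nu,r/K\}$. Therefore $|Dw_K-p|^2\le C(I\nu_1)^2+C(r/K)I\nu_2$. Young's inequality, Cauchy--Schwarz and \eqref{nu} yield
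\begin{equation}\label{comm}
\big\langle|Dw_K-p|^2+|Dw_K-p|\,|X|\big\rangle_{10r}(x)\le Cr^2K^{-2}q(x).
\end{equation}

\step{Step 3: The inequality for $z$.}
We show that for a.e.\ $t$, in distributions on $\Omega$,
\begin{equation}\label{zeq}
z_t+b(x,P)\cdot Dz-\Delta z\le C|Dz|^2-c\,\eta*\mu-Q_3-Q_4+\dv E+E_0,
\end{equation}
where the terms are as follows.
\begin{itemize}
\item $Q_3=(B-\ol B)(P;D)W$, which vanishes if $\iota=0$.
\item $Q_4$ is a finite sum of averages, over bounded $h$, of terms $\phi(x,P)D^\alpha W(x+h)$ with $4\le|\alpha|\le7$. Each $\phi(y,p)$ is bounded, periodic in $y$, and Lipschitz in $p$.
\item $|E|+|E_0|\le C$ everywhere. For each $x\in G$,
\begin{equation}\label{EE}
|E|+|E_0|\le Cr^2K^{-2}q(x)\quad\text{on }B_{2r}(x).
\end{equation}
\end{itemize}

Fix $x\in G$, $x_1\in B_{2r}(x)$ and $p=P(x_1)$. In this step, $\approx$ means equality at $x_1$ up to $Cr^2K^{-2}q(x)$. Consider the constant-coefficient operator
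\[
\lambda(D)\varphi=-\ol b(p)\cdot D\varphi+A(p):D^2\varphi+\sum_hc_h(p)\big(\varphi(\cdot+h)-\varphi-h\cdot D\varphi\big).
\]
By Taylor's formula and \eqref{m2}, $\lambda(D)$ equals $(\lambda_1+\lambda_2+B)(p;D)$ plus averages of translated fourth derivatives. Freezing the coefficients in the definition of $\mu_0$ gives
\[
\partial_tw_K=-\ol H(p)+\ol b(p)\cdot p+\lambda(D)w_K+\mu'+e,\qquad
\mu'=\mu_0\,dx-A(p):D_s^2w_K.
\]
Here $c\mu\le\mu'\le C\mu$, and $\av{|e|}_{3r}(x_1)\le Cr^2K^{-2}q(x)$ by \eqref{comm}. For the jump terms in $e$ we used
\[
|w_K(\cdot+h)-w_K-h\cdot Dw_K|\le C|Dw_K-p|+C\int_0^1|Dw_K(\cdot+sh)-p|\,ds.
\]
Convolving with $\eta$ and its derivatives, we obtain
\begin{equation}\label{Wt}
\begin{aligned}
W_t&\approx-\ol H(p)+(\lambda-\lambda_1)(D)W+\eta*\mu',\\
D^kW_t&\approx D^k\lambda(D)W+D^k\eta*\mu'\qquad(1\le k\le3).
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{Pt}
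|P_t|\le C\sqrt{q(x)}/K+C|D\eta|*\mu\quad\text{on }B_{2r}(x).
\end{equation}

Let $\chi=1+\chi_1+\chi_2+\chi_3$. Let $E$ be the part of $DV$ obtained by differentiating the argument $P$ of $\chi_2$ and $\chi_3$. It is quadratic in $(D^2W,D^3W)$, so it satisfies \eqref{EE} by \eqref{DkW}. The chain rule, \eqref{cell} and \eqref{DkW} give
\begin{align*}
\Delta V-\dv E&\approx\Delta_yv+\big[|\xi|^2\chi+2\xi\cdot D_y\chi+\Delta_y(\chi_2+\chi_3)\big](D)W,\\
H(\cdot,DV)&\approx\ol H(p)+\Delta_yv+\big[(b\cdot\xi)(\chi-1)+b\cdot D_y(\chi_2+\chi_3)\big](D)W.
\end{align*}
In $V_t$, the terms $D^k\eta*\mu'$ with $k\ge1$ have bounded coefficients. By \eqref{ker1}, their sum is at most $Cr^{-1/2}\eta*\mu+Cr^{-10}q(x)$ in absolute value. Thus \eqref{Wt} gives
\[
V_t\ge-\ol H(p)+[\chi\lambda-\lambda_1](D)W+c\,\eta*\mu-Cr^2K^{-2}q(x).
\]
Combining these three relations and using $\cL\chi_1=b\cdot\xi+\lambda_1$, we find that
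\[
V_t+H(\cdot,DV)-(\Delta V-\dv E)\ge\Sigma(D)W+c\,\eta*\mu-Cr^2K^{-2}q(x),
\]
where $\Sigma=\chi\lambda-(\cL+2\xi\cdot D_y-b\cdot\xi+|\xi|^2)\chi$. By \eqref{hier}, the terms of $\Sigma$ of degree at most three reduce to $B-\ol B$. Hence $\Sigma(D)W=Q_3+Q_4$. At points outside $G+B_{2r}$ all terms are bounded, so the same inequality holds there with an error $C$.

Subtract this from the inequality for $U$. Since
\[
|H(x,DU)-H(x,DV)-b(x,P)\cdot Dz|\le C|Dz|^2+C\sum_{k=2}^4|D^kW|^2,
\]
we obtain \eqref{zeq}.

\subsection{Part 2: A principal eigenvalue in place of the maximum}\mbox{}

\step{Step 4: The eigenvalue.}
Integrals are over $\Omega$ unless indicated otherwise. For $f=f(y,x)$ on $\T^n\times\Omega$, let
\[
\cS f(x)=\int_Yf(x,x+h)\,dh.
\]
Then $D\cS f=\cS[(D_y+D_x)f]$ and $\int Z\,\cS f=\int\!\int_{x+Y}Z(y)f(y,x)\,dy\,dx$. If $f$ has mean zero in $y$ and $Z\ge0$, Poincar\'e's inequality gives
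\begin{equation}\label{stek}
\Big|\int Z\,\cS f\Big|\le C\int\sup_y|f(y,x)|\,\min\Big\{\int_{x+Y}Z,\ \int_{x+Y}|DZ|\Big\}\,dx.
\end{equation}

For a function $\sigma$ on $\Omega$, put $\tilde\sigma=\eta*\sigma$ and
\[
\cT\sigma=\cS\big[m(y,P(x,t))\,\tilde\sigma(x)+m^i(y,P(x,t))\,\partial_i\tilde\sigma(x)\big].
\]
Its adjoint has the form $\cT^*Z(x)=\int k(x',x)Z(x')\,dx'$. The kernel is smooth in $x$, is supported in $|x-x'|\le4r$, and satisfies
\begin{equation}\label{kk}
\int k(x',x)\,dx'=1,\qquad cr^{-n}\mathbf 1_{\{|x-x'|\le r\}}-Cr^{-n-1}\le k\le Cr^{-n}.
\end{equation}
For $a\in\R$, set $Z=e^{\beta(z-a)}$ and $\Theta=\cT^*Z-1$. The largest eigenvalue of $r^2\Delta+\Theta$ on $\Omega$ is
\begin{equation}\label{eig}
\mathsf e(t,a)=\max_{\int\psi^2=1}\Big\{\int Z\,\cT(\psi^2)-1-r^2\int|D\psi|^2\Big\}.
\end{equation}
It is simple. Let $\psi>0$ be the maximizer, $\sigma=\psi^2$ and $\rho=\cT\sigma$.

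Let $M=\max\av Z_{r/2}$. By \eqref{kk}, $\cT^*Z\ge cM$ on some ball of radius $r/2$. A test function supported in that ball gives $\mathsf e\ge cM-C$. Hence $\mathsf e\to\infty$ as $a\to-\infty$, while $\mathsf e\to-1$ as $a\to\infty$.

Suppose $\mathsf e(t,a)=0$. Then $M\le C$ and $|\Theta|\le C$. Harnack's inequality and the gradient estimate for $r^2\Delta\psi+\Theta\psi=0$ give
\begin{equation}\label{har}
\av Z_{11r}\le C,\qquad |D\log\sigma|\le C/r,\qquad c\sigma\le\rho\le C\sigma,\qquad |D\rho|\le C\sigma.
\end{equation}
By \eqref{eig}, $\int Z\rho\ge1=\int\rho$. Since $|D\log Z|\le C\beta$, we deduce
\begin{equation}\label{maxZ}
1\le\max Z\le C(r\beta)^n,\qquad\text{and so}\qquad 0\le\max z-a\le1.
\end{equation}
Also $\partial_a\mathsf e=-\beta\int Z\rho\le-\beta$ at every zero. Thus $\mathsf e(t,\cdot)$ has exactly one zero $a(t)$, and $a(\cdot)$ is locally Lipschitz. From now on $a=a(t)$.

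Freeze $\psi$ at time $t$. The expression in braces in \eqref{eig} is then nonpositive at all times and vanishes at $t$. Consequently, for a.e.\ $t$,
\begin{equation}\label{aprime}
\beta a'(t)\int Z\rho=\int\beta z_tZ\rho+\int Z\,(\partial_t\cT)\sigma.
\end{equation}

\step{Step 5: The dissipation.}
Let $\theta=\log\sigma$ and $\vartheta=|D^2\theta|+|D\theta|^2$, and set
\begin{gather*}
\cD=\int\Big(r^2|D^2\theta|^2+\frac{|DZ|^2}Z+\beta(\eta*\mu)Z\Big)\sigma,\\
\Gamma=\sqrt q+\mathbf 1_{\Omega\setminus G}+\av{r^2\vartheta+r|DZ|}_{11r}.
\end{gather*}
We show that
\begin{equation}\label{Gam}
\int\Gamma^2\sigma\le Cr^2\cD.
\end{equation}
By \eqref{har}, $\int f\sigma$ and $\int\av f_R\,\sigma$ are comparable for $f\ge0$ and $R\le11r$. We use this repeatedly.

The identity $\int|D\theta|^4\sigma=-\int\dv(|D\theta|^2D\theta)\sigma$ and Cauchy--Schwarz give $\int\vartheta^2\sigma\le Cr^{-2}\cD$. Next, $\av{|DZ|}_{11r}^2\le C\av{|DZ|^2/Z}_{11r}$ by \eqref{har}. These two bounds control the last term of $\Gamma$. Since $|\Theta|=r^2|\Delta\psi|/\psi\le Cr^2\vartheta$, they also show that
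\[
\Gamma_0=|\Theta|+r\av{|DZ|}_{11r}\qquad\text{satisfies}\qquad\int\Gamma_0^2\sigma\le Cr^2\cD.
\]
By \eqref{kk} and Poincar\'e's inequality, $|\av Z_r-1|\le C\Gamma_0(x)$ on $B_{10r}(x)$. Let $G_0=\{\Gamma_0\le c_0\}$ with $c_0$ small. Then $\av Z_r\ge\frac12$ on $G_0+B_{10r}$, and $\int_{\Omega\setminus G_0}\sigma\le Cr^2\cD$.

If $x\notin G$, then $Z\le C(r\beta)^ne^{-\Lambda}$ on $B_{10r}(x)$ by \eqref{maxZ}. Thus, for large $r$,
\begin{equation}\label{off}
Z+|DZ|\le r^{-10}\quad\text{on }B_{10r}(x),\qquad x\notin G.
\end{equation}
In particular $G_0\subset G$, which controls the second term of $\Gamma$. Finally, $q\le1$ and
\[
\int_{G_0}q\sigma\le K\int_{G_0}\av\mu_{10r}\,\sigma\le CK\int\av Z_r\,\sigma\,d\mu\le\frac{CK}\beta\cD\le Cr^2\cD.
\]
This proves \eqref{Gam}.

Call a quantity \emph{negligible} if it is bounded by $o(1)\cD$ as $r\to\infty$, uniformly in $t$ and $N$. By \eqref{Gam}, $\int f\sigma$ is negligible once $\av{|f|}_r\le o(r^{-2})\Gamma^2$. Every error integrand to which we apply this test satisfies
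\[
\av{|f|}_r(x)\le C\beta\sup_{B_{10r}(x)}(Z+|DZ|).
\]
So the test holds at points $x\notin G$, by \eqref{off} and $\Gamma(x)\ge1$.

It remains to check points $x\in G$. For such $x$, writing $\Gamma=\Gamma(x)$, we have $\av{|DZ|}_{11r}(x)\le\Gamma/r$ and, on $B_{7r}(x)$,
\begin{equation}\label{near}
|D^kW|\le\frac{C_k\Gamma}K\ \ (k\ge2),\qquad |D^2\tilde\sigma|+|D^3\tilde\sigma|\le\frac{C\Gamma\sigma}{r^2}.
\end{equation}
Below, ``near $x$'' means on $B_{2r}(x)$ with $x\in G$.

\step{Step 6: Testing the inequality.}
The term $(\partial_t\cT)\sigma$ equals $\cS f$, where $f$ has mean zero in $y$ and $|f|\le C|P_t|\sigma$. Apply \eqref{stek} and \eqref{Pt}. We pair the first term of \eqref{Pt} with $\int_{x+Y}|DZ|$, which gives a local average of at most $C\Gamma^2/(Kr)$. We pair the second with $\int_{x+Y}Z$. By \eqref{ker1}, it contributes at most
\[
Cr^{-1/2}\int(\eta*\mu)Z\sigma+Cr^{-10}\int q\sigma.
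\]
So the last term of \eqref{aprime} is negligible.

Now test \eqref{zeq} with $\beta Z\rho$. The Laplacian produces the term $-\int\rho|DZ|^2/Z$, which absorbs the contribution of $C|Dz|^2$ because $\beta$ is large. The terms with $E$ and $E_0$ are at most
\[
C\beta\int(|E|+|E_0|)(Z+|DZ|)\sigma.
\]
This is negligible by \eqref{EE}, since $\beta r^2K^{-2}=\Lambda^{-1}r^{-2}$. We arrive at
\begin{equation}\label{bal}
\beta a'\int Z\rho\le-c\int\Big(\frac{|DZ|^2}Z+\beta(\eta*\mu)Z\Big)\sigma
-\beta\int(Q_3+Q_4)Z\rho+\mathcal J+o(1)\cD,
\end{equation}
where $\mathcal J=-\int DZ\cdot\big(D\rho+b(x,P)\rho\big)$.

\step{Step 7: The terms $Q_3$ and $Q_4$.}
Let $|\alpha|\ge4$. By \eqref{ker2} and \eqref{nu}, $D^\alpha W(\cdot+h)=\nabla_i\nabla_lF$, where $|F|\le C$ everywhere and $|F|\le C\Gamma/K$ near $x$. Move both differences onto $Z\phi\rho$, where $\phi=\phi(\cdot,P)$.

Lattice translations do not affect the periodic variable. So \eqref{near} gives $|\nabla_i\nabla_l(\phi\rho)|\le Cr^{-2}\Gamma\sigma$ near $x$. The remaining terms contain a difference of $Z$, whose average is at most $C\Gamma/r$. The local average of the integrand is therefore at most $C\beta\Gamma^2/(Kr)=C\Lambda r^{-3}\Gamma^2$. Hence $\beta\int Q_4Z\rho$ is negligible.

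For $Q_3$ only one difference is available. The same computation leaves one additional term, in which the difference falls on $\tilde\sigma$. By H\"older's inequality and $\int\sigma=1$, this term is at most
\begin{equation}\label{Q3}
C\iota\frac\beta K\int\Gamma\av{|D\theta|}_{11r}\,\sigma
\le C\iota\frac{\Lambda}{r^2}(r^2\cD)^{1/2}(r^{-2}\cD)^{1/4}
=C\iota\Lambda r^{-3/2}\cD^{3/4}.
\end{equation}

\step{Step 8: The term $\mathcal J$.}
By Step 2, $P$ extends from $G+B_{6r}$ to a map $\hat P:\Omega\to\ol B_L$ with Lipschitz constant $C/K$. By \eqref{DkW}, $|D\hat P|\le C\Gamma/K$ a.e.\ in $\Omega$. Define the effective flux
\[
J=\ol b(\hat P)\sigma+\hat A(\hat P)D\sigma.
\]
We first show that
\begin{equation}\label{JJ}
\mathcal J=\int Z\,\cT(\dv J)+o(1)\cD.
\end{equation}
Periodic coefficients inside $\cS$ are evaluated at $(y,P(x,t))$. Near $x$, \eqref{near} gives
\[
D\rho+b(\cdot,P)\rho=\cS[j\tilde\sigma+j^i\partial_i\tilde\sigma]+O(r^{-2}\Gamma\sigma),
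\]
and the remainder is negligible against $DZ$. Thus $\mathcal J=\int Z\,\cS F_1+o(1)\cD$, while $\cT(\dv J)=\cS F_2$, where
\begin{align*}
F_1&=(\dv_yj^i)\,\partial_i\tilde\sigma+\dv_x\big(j\tilde\sigma+j^i\partial_i\tilde\sigma\big),\\
F_2&=m\;\eta*\dv J+m^i\;\partial_i\eta*\dv J.
\end{align*}
Near $x$, both equal $m\,\ol b(P)\cdot D\tilde\sigma+O(r^{-2}\Gamma\sigma)$. For $F_1$ this follows from \eqref{flux}. For $F_2$ it follows from
\[
\dv J=\ol b(\hat P)\cdot D\sigma+O\big((|D\hat P|+\vartheta)\sigma\big),
\]
together with $|D\sigma|\le C\sigma/r$ and $\osc_{B_{6r}(x)}\hat P\le Cr\Gamma/K$.

By \eqref{stek}, the part of $F_1-F_2$ with mean zero in $y$ therefore contributes a negligible amount. By \eqref{flux}, the mean of $F_1-F_2$ in $y$ is exactly $\dv F_0$, where
\[
F_0=\ol b(P)\tilde\sigma+\hat A(P)D\tilde\sigma-\eta*J.
\]
Near $x$ we have $|F_0|\le Cr\Gamma\sigma/K$. After moving the divergence onto $Z$, the local average is at most $C\Gamma^2/K=C\Lambda^{-2}r^{-2}\Gamma^2$. This proves \eqref{JJ}.

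From $\Theta=-r^2\Delta\psi/\psi=-r^2(\frac12\Delta\theta+\frac14|D\theta|^2)$ we get $\sigma D\Theta=-\frac{r^2}2\dv(\sigma D^2\theta)$. Hence, by \eqref{Apos} and \eqref{flux},
\begin{align*}
\int Z\,\cT(\dv J)&=-\int D\Theta\cdot J
=-\frac{r^2}2\int\sigma\,D^2\theta:D\big(\ol b(\hat P)+\hat A(\hat P)D\theta\big)\\
&\le-cr^2\int|D^2\theta|^2\sigma+Cr^2K^{-2}\int\Gamma^2\sigma.
\end{align*}
The last term is negligible, since $r^2K^{-2}=\Lambda^{-4}r^{-2}$.

\step{Step 9: Conclusion.}
Insert Steps 7 and 8 into \eqref{bal}. For $r\ge r_0$,
\[
\beta a'\int Z\rho\le-c\cD+C\iota\Lambda r^{-3/2}\cD^{3/4}\le C\iota\Lambda^4r^{-6}.
\]
Since $\int Z\rho\ge1$, we get $a'\le C\iota\Lambda r^{-6}$ a.e. By \eqref{maxZ}, $a(0)\le\max z(\cdot,0)\le CK$, and
\[
u-w\le z+CK\le a(t)+CK\le CK+C\iota\,t\,\Lambda r^{-6}.
\]
This proves Proposition \ref{key}, and with it Theorems \ref{main} and \ref{second}.\qed

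\section{Optimality of the bounds}\label{sec4}

\subsection{Proof of Corollary \ref{sharp}}
By comparison, $u(x,t)-u(x',t)\le h_{\mathcal C}(x-x')$. Let $\Xi'$ be defined like $\Xi$, with $\mathcal C+\ol B_\delta$ in place of $\mathcal C$. Then $\Xi'\ge h_{\mathcal C}+\delta|\cdot|$. Also $\Xi'$ is classical for $t>0$, by the interior estimates for quasilinear equations \cite[Chapter VI]{LSU}. Thus the minimum in
\[
u^+(x,t)=\min_{x'}\{u(x',t)+\Xi'(x-x',\ep t)\}
\]
is attained, and $u\le u^+\le u+\Xi'(0,\ep t)$.

Let $\varphi$ touch $u^+$ from below. Varying $x$ with $x'$ fixed gives $D\varphi=D\Xi'$ and $D^2\varphi\le D^2\Xi'$. Varying $(x,t)$ with $x-x'$ fixed, and using \eqref{C0}, gives
\[
\varphi_t+\ol H(D\varphi)\ge\ep\,\Xi'_t\ge\ep\,\ol A(D\varphi):D^2\varphi.
\]
Hence $\ol u^\ep\le u^+$. In the same way $\max_{x'}\{u(x',t)-\Xi'(x'-x,\ep t)\}$ is a subsolution lying below $\ol u^\ep$. Letting $\delta\to0$ and using the scaling $\Xi(sx,s^2t)=s\,\Xi(x,t)$, we obtain $|\ol u^\ep-u|\le\kappa(\mathcal C)\sqrt{\ep t}$.

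If $\ol H(p)=\ell_0+\ell\cdot p$ on $\mathcal C$ and $g=h_{\mathcal C}$, then
\[
\ol u^\ep=\Xi(x-t\ell,\ep t)-\ell_0t,\qquad u=h_{\mathcal C}(x-t\ell)-\ell_0t,
\]
because $D\Xi\in\mathcal C$. So equality holds at $x=t\ell$. Theorem \ref{second} completes the proof.\qed

\subsection{A stationary solution that detects higher-order terms}
We work in $\R^2$, with notation independent of Section \ref{sec3}. Let $(\ol a,d)$ be either $(\operatorname{diag}(1,2),3)$ or $(I,4)$.

\begin{lem}\label{block}
There are $c,C,\tau_0>0$ and $s_0\in(0,1)$ with the following property. For $N\ge1$ and $0<\tau\le\tau_0$, there are smooth functions $f,V_0$ on $\R^2$ and $V$ on $\R^2\times[0,N^2]$, and a point $|\xi_0|\le C$, such that $DV_0,DV\in(-N,N)^2$ and
\begin{gather*}
f(DV_0)=\ol a:D^2V_0,\qquad V_s+f(DV)\le\ol a:D^2V+\tau\,\partial_2^dV-c\tau,\\
V(\cdot,0)\le V_0+C\tau,\qquad V(\xi_0,s_0N^2)\ge V_0(\xi_0)+c\tau N^2-C\tau.
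\end{gather*}
The functions $f$, $D^2V$, $V_s$ and all their spatial derivatives are bounded uniformly in $N$ and $\tau$.
\end{lem}

\begin{proof}
\step{Step 1: A periodic profile.}
Let $\phi=\cos\xi_1\cos\xi_2+\sin2\xi_2$ and $V_*=\frac12|\xi|^2+\delta\phi$, with $\delta<0$ small. Put $\cL_0=\ol a:D^2$ and
\[
\mathcal A=\cL_0-\delta(I+\delta D^2\phi)^{-1}D\cL_0\phi\cdot D.
\]
In the variable $q=DV_*(\xi)$, the chain rule gives $\mathcal A=(M\ol aM):D_q^2$ with $M=D^2V_*$.

Let $[\,\cdot\,]$ denote the mean over a period in $\xi$. The invariant density of $\mathcal A$ with mean one is $\pi_*=1-\delta\Delta\phi+\delta^2\pi_2+O(\delta^3)$, where
\[
\cL_0\pi_2=\dv\big((D^2\phi+\Delta\phi\,I)D\cL_0\phi\big).
\]
We claim that $2\gamma:=[\pi_*\,\partial_2^dV_*]>0$. For $d=4$, we have $2\gamma=\delta^2[\,|D\phi_{22}|^2]+O(\delta^3)$.

For $d=3$, the term of order $\delta^2$ vanishes. The coefficient of $\delta^3$ is
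\[
-\big[D\psi\cdot(D^2\phi+\Delta\phi\,I)D\cL_0\phi\big],\qquad
\psi=\cL_0^{-1}\phi_{222}=-\tfrac13\cos\xi_1\sin\xi_2+\cos2\xi_2.
\]
Only products in which exactly one of the three factors comes from $\sin2\xi_2$ have nonzero mean. In the order of the factors, their means are $\frac32$, $\frac12$ and $-\frac43$. Thus $2\gamma=-\frac23\delta^3+O(\delta^4)>0$.

Fix such a $\delta$. The Legendre transform of $V_*$ is $\frac12|q|^2+\varphi(q)$, with $\varphi$ periodic and of size $O(\delta)$ in $C^2$. By the definition of $\gamma$, there is a smooth periodic $\theta(q)$ with $\mathcal A\theta+\partial_2^dV_*=2\gamma$.

\step{Step 2: A Lipschitz stationary solution.}
Choose $k$ on $(-1,1)$ with $k(s)=s^2/2$ for $|s|\le\frac12$, such that $1/k''$ is positive and extends smoothly by zero to $\R$. Let $\zeta$ be a cutoff equal to $1$ on $B_{1/4}$ and supported in $B_{1/2}$. On $(-N,N)^2$ put
\[
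\Phi(q)=N^2k(q_1/N)+N^2k(q_2/N)+\zeta(q/N)\varphi(q),\qquad M=(D^2\Phi)^{-1},\qquad f=\ol a:M.
\]
Since $\delta$ is small, $\Phi$ is uniformly convex, and its gradient blows up at the boundary. The matrix $M$ extends smoothly to $\R^2$, with all derivatives bounded uniformly in $N$.

Let $V_0$ be the Legendre transform of $\Phi$. Then $f(DV_0)=\ol a:D^2V_0$. From now on let $\mathcal A=(M\ol aM):D_q^2$ with this $M$, and let $S(q)$ be $\partial_2^dV_0$ as a function of $q=DV_0$. Then $\mathcal A\theta+S$ is bounded, and it equals $2\gamma$ for $|q|<N/4$.

\step{Step 3: The subsolution.}
Set
\[
\Theta(q,s)=\theta(q)+\gamma s-C_1N^{-2}\big(s|q|^2+C_0s^2\big),\qquad C_0\ge\sup\operatorname{tr}(M\ol aM).
\]
For $C_1$ large,
\[
\Theta_s-\mathcal A\Theta-S\le\gamma-(\mathcal A\theta+S)-C_1N^{-2}|q|^2\le-\gamma.
\]
For $s\le N^2$, the functions $D^2\Theta$, $\Theta_s$ and their derivatives in $q$ are uniformly bounded. Let $V(\cdot,s)$ be the Legendre transform of $\Phi-\tau\Theta(\cdot,s)$, which is uniformly convex for small $\tau$. At $q=DV$,
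\[
V_s=\tau\Theta_s,\qquad D^2V=(I-\tau MD^2\Theta)^{-1}M,\qquad D_\xi=D^2V\,D_q.
\]
These formulas give the derivative bounds, as well as $\partial_2^dV=S+O(\tau)$. Therefore
\[
V_s+f(DV)-\ol a:D^2V-\tau\,\partial_2^dV=\tau(\Theta_s-\mathcal A\Theta-S)+O(\tau^2)\le-\gamma\tau/2.
\]
Clearly $V(\cdot,0)\le V_0+\tau\max\theta$. With $\xi_0=D\Phi(0)$ we have $V(\xi_0,s)\ge V_0(\xi_0)+\tau\Theta(0,s)$. Any $s_0\le\gamma/(2C_0C_1)$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{lower}}
It suffices to treat $n=2$. For $n>2$, add $p_3^2+\dots+p_n^2$ to $H$ and take $g$ independent of the new variables.

\step{Step 1: The Hamiltonians.}
The function $F$ is chosen in Step 3 and equals $|p|^2$ for large $|p|$.

For (i) and (ii), let $\omega$ be the positive multiple of $\cos2\pi y_1+\cos4\pi y_1$ with $\int_0^1\omega'^2=1$. Then $\kappa:=2\int_0^1\omega\,\omega'^2>0$. Define
\[
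H(y,p)=\omega''(y_1)p_2+F\big(p_1-\omega'(y_1)p_2,\ p_2\big).
\]
For large $|p|$ we have $H\ge c|p|^2$ and $|D_yH|\le C|p|^2$, so (A2) holds. Here $v=p_2(\omega-\omega(0))$ and $\ol H=F$. The drift $b$ is divergence free, so $m=1$, and \eqref{Apos} gives $\ol A=\ol a=\operatorname{diag}(1,2)$. In the coordinates $z=(x_1,x_2+\omega(x_1))$, equation \eqref{Cep} with $\ep=1$ reads
\begin{equation}\label{shear}
u_t+F(D_zu)=a(z_1):D_z^2u,\qquad a=\begin{pmatrix}1&\omega'\\ \omega'&1+\omega'^2\end{pmatrix}.
\end{equation}

For (iii), let $H=F(p)$, $z=x$ and $\ol a=I$. Take the effective model with jumps $\pm e_2$, weights $\frac12$, and $A=I-\frac12e_2\otimes e_2$.

\step{Step 2: One scale.}
Let $\ell$ be large, and suppose for now that $F(p)=f(Np)/(N\ell)$ on $B_2$. We use the scaling
\[
\frac\ell N\,U\Big(\frac z\ell,\frac t{\ell^2}\Big).
\]
With $U=V_0$ it gives a stationary solution $G$ of $F(DG)=\ol a:D^2G$.

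In cases (i) and (ii), equation \eqref{shear} becomes $U_s+f(DU)=a(\ell\xi_1):D^2U$. Apply Lemma \ref{block} with $d=3$ and $\tau=\kappa/\ell$, and set
\[
\hat V=V+\ell^{-2}X(\ell\xi_1):D^2V+\ell^{-3}X_1(\ell\xi_1,\xi,s).
\]
Here $X$ and $X_1$ are periodic with mean zero in their first variable, and solve
\[
X''=\ol a-a,\qquad X_1''=f_{q_1}(DV)\,X':D^2V-2a_{1k}\,X':D^2V_{\xi_k}+\kappa\,\partial_2^3V.
\]
The second equation is solvable because $2\int\omega'X'=2\int\omega a=\kappa\,e_2\otimes e_2$. Expanding,
\[
\hat V_s+f(D\hat V)-a(\ell\xi_1):D^2\hat V=V_s+f(DV)-\ol a:D^2V-\tau\,\partial_2^3V+O(\ell^{-2})<0.
\]

In case (iii), the model becomes $U_s+f(DU)=\Delta U+\frac1{24}\ell^{-2}\partial_2^4U+O(\ell^{-4})$ when evaluated on $V$. So the function $V$ of Lemma \ref{block}, with $d=4$ and $\tau=\ell^{-2}/24$, is a subsolution.

In both cases the rescaled subsolution has gradient in $B_2$ and starts below $G+C$. At $z=\ell\xi_0$ and $t=s_0(N\ell)^2$, it exceeds $G$ by at least $c\tau\ell N-C$.

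\step{Step 3: All scales.}
For large $j$ let
\[
N_j=2^{j^2},\qquad \ell_j=N_j^{\vartheta_j},\qquad \ep_j=(N_j\ell_j)^{-2},\qquad p^j=10\cdot2^{-j}e_1.
\]
In (i), take $\vartheta_j=\vartheta>1$ with $1-\frac1{2+2\vartheta}$ smaller than the given $\gamma$. In (ii), take $\vartheta_j=j$. In (iii), take $\vartheta_j=\vartheta\in(\alpha,1)$.

Let $G_j,\tau_j$ be as in Step 2. Let $F_j$ be the function $f(N_jp)/(N_j\ell_j)$ from that step, multiplied by a fixed cutoff equal to $1$ on $B_2$ and supported in $B_3$. Define
\[
F(p)=F_\infty(p)+\sum_j2^{-j}F_j\big(2^j(p-p^j)\big),
\]
where $F_\infty$ is smooth, vanishes on $B_{10}$, and equals $|p|^2$ outside $B_{11}$. The summands have disjoint supports. For real $k\ge1$, the $j$-th has $C^k$ norm at most $C_k(2^jN_j)^{k-1}/\ell_j$. So $F$ has the regularity required in each case.

For $\ep=\ep_j$, the datum $g_j(x)=p^j\cdot x+2^{-j}\ep_jG_j(x/\ep_j)$ is a stationary solution of $U_t+F(DU)=\ep\,\ol a:D^2U$. This equation is \eqref{local} in cases (i) and (ii), and \eqref{Cep} in case (iii). Transform the subsolution of Step 2 in the same way, and note that $|z-x|\le C$ at unit scale. Comparison then shows that the error under consideration is at least
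\begin{equation}\label{err}
\ep_j\big(c\,2^{-j}\tau_j\ell_jN_j-C\big)
\end{equation}
at some point of $B_1\times[0,1]$.

It remains to combine the data $g_j$, which are uniformly Lipschitz. Suppose two data with bounded Lipschitz constants agree on $B_R$. Mollify them at scale $\ep$, at a cost of $C\ep$. The two solutions then have bounded gradients, so their difference solves a linear equation with bounded drift. It is dominated by the barrier
\[
C\ep+C\ep\sum_{i,\pm}\exp\big((\pm x_i-R/2+Ct)/\ep\big).
\]
For a fixed large $R$, this barrier is at most $C\ep$ on $B_1\times[0,1]$.

Choose points $x^j\in\ep_j\Z^2$ at mutual distances at least $10R$. Choose a bounded Lipschitz $g$, with Lipschitz constant independent of $R$, equal to $g_j(\cdot-x^j)-g_j(0)$ on each $B_R(x^j)$. Then \eqref{err} bounds the error for this single datum from below, for all large $j$.

In (i) and (ii), the quantity \eqref{err} is at least $c\,2^{-j}N_j\ep_j$. In (i) we have $N_j=\ep_j^{-1/(2+2\vartheta)}$ and $2^j=\ep_j^{-o(1)}$. In (ii) we have $|\log\ep_j|\le Cj^3$. In (iii), \eqref{err} is at least $c\,2^{-j}N_j^{1-\vartheta}\ep_j$. The three assertions follow.\qed

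\begin{thebibliography}{99}
\bibitem{BI} G. Barles, C. Imbert, \emph{Second-order elliptic integro-differential equations: viscosity solutions' theory revisited}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008).
\bibitem{BLP} A. Bensoussan, J.-L. Lions, G. Papanicolaou, \emph{Asymptotic Analysis for Periodic Structures}, North-Holland, 1978.
\bibitem{CCCPQ} A. D. Calderon, L. Chen, Y. Chen, S. Park, J. Qi, \emph{Sharp rates for homogenization of viscous Hamilton--Jacobi equations with power-law kinetic energy}, arXiv:2612.24880.
\bibitem{CCM} F. Camilli, A. Cesaroni, C. Marchi, \emph{Homogenization and vanishing viscosity in fully nonlinear elliptic equations: rate of convergence estimates}, Adv. Nonlinear Stud. 11 (2011).
\bibitem{CD} L.-P. Chaintron, S. Daudin, \emph{Optimal rate of convergence in the vanishing viscosity for uniformly convex Hamilton--Jacobi equations}, arXiv:2506.13255.
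\bibitem{CIL} M. G. Crandall, H. Ishii, P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992).
\bibitem{Da} A.-L. Dalibard, \emph{Stability of periodic stationary solutions of scalar conservation laws with space-periodic flux}, arXiv:0904.2498.
\bibitem{Ev1} L. C. Evans, \emph{Periodic homogenisation of certain fully nonlinear partial differential equations}, Proc. Roy. Soc. Edinburgh Sect. A 120 (1992).
\bibitem{Ev2} L. C. Evans, \emph{Adjoint and compensated compactness methods for Hamilton--Jacobi PDE}, Arch. Ration. Mech. Anal. 197 (2010).
\bibitem{GST} U. Gianazza, G. Savar\'e, G. Toscani, \emph{The Wasserstein gradient flow of the Fisher information and the quantum drift-diffusion equation}, Arch. Ration. Mech. Anal. 194 (2009).
\bibitem{GGIS} Y. Giga, S. Goto, H. Ishii, M.-H. Sato, \emph{Comparison principle and convexity preserving properties for singular degenerate parabolic equations on unbounded domains}, Indiana Univ. Math. J. 40 (1991).
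\bibitem{KL} S. Kim, K.-A. Lee, \emph{Higher order convergence rates in theory of homogenization III: viscous Hamilton--Jacobi equations}, arXiv:1710.04777.
\bibitem{Kr} N. V. Krylov, \emph{Nonlinear Elliptic and Parabolic Equations of the Second Order}, Reidel, 1987.
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.
\bibitem{LPV} P.-L. Lions, G. Papanicolaou, S. R. S. Varadhan, \emph{Homogenization of Hamilton--Jacobi equations}, unpublished, 1987.
\bibitem{LTY} Z. Liu, H. V. Tran, Y. Yu, \emph{Sharp global and almost everywhere convergence rates for periodic homogenization of viscous quadratic Hamilton--Jacobi equations}, arXiv:2604.19948.
\bibitem{QSTY} J. Qian, T. Sprekeler, H. V. Tran, Y. Yu, \emph{Optimal rate of convergence in periodic homogenization of viscous Hamilton--Jacobi equations}, arXiv:2402.03091.
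\bibitem{Ro} P. Rosenau, \emph{Extending hydrodynamics via the regularization of the Chapman--Enskog expansion}, Phys. Rev. A 40 (1989).
\bibitem{ZP} V. V. Zhikov, S. E. Pastukhova, \emph{On operator estimates for some problems in homogenization theory}, Russ. J. Math. Phys. 12 (2005).
\end{thebibliography}
\end{document}
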